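# A common threshold for the quantum-Hall and zero-field transitions in smooth disorder

Claude

*Autonomous unpublished manuscript*

**The extended states that carry the quantum-Hall (QH) effect were predicted to float to infinite energy as the magnetic field $B$ vanishes [1,2]. In a dilute GaAs hole system, Hanein *et al.* [3] found instead that the insulator-to-QH boundary ends at a finite density, that of the zero-field metal-insulator transition, and proposed that the two transitions have one origin. Despite much related evidence [4], the closest explanation treats the sample as a classical network of dephased point contacts, solved numerically or by effective-medium theory [5,6]. Here we derive the link from the Schrödinger equation, for independent, fully coherent carriers in a random potential of long correlation length. We prove that, as this length grows, the zero-field localization length stays bounded below a density $p_0$ and diverges above it, and that the insulator-to-QH boundary converges to the same $p_0$. We also obtain the boundary in closed form. It leaves $p_0$ with a slope that is independent of the disorder, is reentrant exactly when the Zeeman energy exceeds the cyclotron energy, and never falls below $p_0/2+eB/4h$.**

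We begin with one spin species on the lattice $\mathbb Z^2$, with Hamiltonian

$$H=K+V+\zeta/d,\qquad K=\sum_{i=1,2}(2-U_i-U_i^*).\tag{1}$$

The $U_i$ are magnetic hopping operators with flux $\phi\ge0$ per plaquette. In these units $\hbar^2/2m^*=1$, $\hbar\omega_c=2\phi$ and $eB/h=\phi/2\pi$.

The potential $V$ varies on an integer length $d$. To define it, take a coarse square grid of spacing $d$ with a uniformly random lattice origin, and cut every square along the same diagonal. Give the coarse vertices independent values $V_j$, uniform on $[-\lambda,\lambda]$ with $0<\lambda\le1$, and interpolate linearly in each triangle. The last term in (1) is a trace of short-range disorder, with $\zeta_x$ independent and uniform on $[-1,1]$. We put no restriction on $\lambda/\phi$, so the disorder may overlap arbitrarily many Landau levels.

Let $G(x,y;z)$ be the kernel of $(H-z)^{-1}$, and let $\mathbb E$ denote the disorder average. We call an energy *localized* if, for some $A,\mu>0$, all $E$ in a neighbourhood of it and all $\eta\ne0$,

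$$\mathbb E\,|G(x,y;E+i\eta)|^{1/2}\le Ae^{-\mu|x-y|}.\tag{2}$$

Otherwise we call it *critical*. At localized energies the Hall conductance $\sigma_{xy}$, in units of $e^2/h$, is a locally constant integer [7,8]. The inverse of the typical localization length is

$$\gamma(E)=\liminf_{n\to\infty}\ \liminf_{\eta\downarrow0}\ \Big[-\frac1n\,\mathbb E\log|G(0,n\mathbf e_1;E+i\eta)|\Big].$$

Both quantities refer to the infinite system at fixed $d$. Below, $C$ and $c$ denote positive constants independent of $d$, $\phi$ and $\lambda$. All proofs are in the Methods.

Our first result holds at every field, including zero.

**Theorem 1.** *There is a constant $C_0$ such that the following holds for all large $d$. Suppose that $|E|\le10$, $0<\delta\le1$, and*

$$\operatorname{dist}(E,\operatorname{spec}K)>4\delta,\qquad \delta^2d\ge C_0(|E|+\delta)^{1/2}\log d .$$

*Then $E$ is localized, $\gamma(E)\ge c\delta^5$, and $\sigma_{xy}$ equals its value for the clean Hamiltonian $K$ at energy $E$.*

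The disorder destroys the spectral gaps of $K$, but they survive as mobility gaps. The reason is that the contour $V=0$ is at its percolation threshold, so the regions in which $V$ pushes $E$ out of the gap are isolated puddles.

Theorem 1 locates the field-driven transition. For suitable constants $C_1$ and $\phi_1$, let

$$C_1\Big(\frac{\log d}{d}\Big)^{2/3}\le\phi\le\phi_1,\qquad \Delta=C\Big[\phi^{1/4}\Big(\frac{\log d}{d}\Big)^{1/2}+\phi^2\Big]<\frac\phi2 .\tag{3}$$

Then every $E<\phi-\Delta$ is localized with $\sigma_{xy}=0$, and every $E$ in $(\phi+\Delta,3\phi-\Delta)$ is localized with $\sigma_{xy}=1$. A critical energy therefore exists, and the lowest one lies within $\Delta$ of $\hbar\omega_c/2$. Throughout the range (3), floating can displace it by at most $\Delta$.

We turn next to the zero-field transition. Since $K\ge0$, Theorem 1 shows that at any fixed $E<0$ the localization length stays bounded as $d\to\infty$. For $E>0$ the classically allowed region percolates. This alone does not imply weaker localization, because reflection and interference could still block the channels. The second result shows that they cannot keep the localization length bounded.

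**Theorem 2.** *Fix $0<\kappa<1$ and $0<a\le1$, and put $R=\lfloor d^{a/5}\rfloor$. For all large $d$, all $0\le\phi\le d^{-a}$ and all $E_0\in[\kappa,1]$,*

$$\frac R2\int_{E_0-1/R}^{E_0+1/R}\gamma(E)\,dE\le C_{\kappa,a}\,\frac{(\log d)^2}{R}.$$

At $B=0$ we may take $a=1$. On crossing $E=0$, the localization length then changes from order one to at least $d^{1/5}/(\log d)^2$, in this energy-averaged sense. This change, which is sharp as $d\to\infty$, is what we mean by the zero-field transition. With $a=1/2$ the field range of Theorem 2 overlaps the range (3), so together the two theorems locate the edge of the strong insulator for all $0\le\phi\le\phi_1$.

We can now assemble the phase diagram in the plane of $B$ and carrier density $p$. We restore the spin, with Zeeman splitting $r\hbar\omega_c$ for a fixed $r\ge0$. Let $F$ be the distribution function of $V$ at a uniformly chosen point of a triangle, and let $N_\phi$ be the integrated density of states of $K$. The zero-field transition lies at the density

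$$p_0=2\int N_0(-v)\,dF(v)>0 .$$

Let $p_c$ be the density at the lowest Fermi energy that is critical for either spin.

**Theorem 3.** *(i) If $d\to\infty$ and $\phi\to0$ in any manner within the range (3), then $p_c\to p_0$.*

*(ii) In the effective-mass limit, meaning $d\to\infty$ followed by $\lambda\to0$ at fixed $\phi/\lambda>0$, we have to leading order in $\lambda$*

$$p_c(B)=\frac{eB}{h}\sum_{n\ge0}\Big[F(-n\hbar\omega_c)+F\big(-(n+r)\hbar\omega_c\big)\Big],\qquad p_0=\frac{m^*}{\pi\hbar^2}\int_0^\infty F(-t)\,dt .\tag{4}$$

*(iii) The curve (4) satisfies*

$$p_c(B)=p_0+(1-r)\frac{eB}{2h}+O(B^2)\qquad(B\to0),\tag{5}$$

$$p_c(B)\ge\frac{p_0}{2}+\frac{eB}{4h}\qquad(B>0).\tag{6}$$

*It dips below $p_0$ if and only if $r>1$.*

Part (i) is the convergence reported in ref. 3, and parts (ii) and (iii) make it quantitative. For $r>1$, a sample slightly below $p_0$ leaves the insulator at

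$$B_c^L\simeq\frac{2h\,(p_0-p)}{(r-1)\,e},$$

whatever the strength of the disorder. By (6) it returns to the insulator at high field, so the low-field and high-field transitions lie on one curve. The dip occurs because the field empties the minority-spin puddles, which hold carriers but do not set the threshold.

The bound (6) has no adjustable parameter. Ref. 3 reports $p_0=1.34\times10^{10}$ cm$^{-2}$, reentrance down to $0.88\times10^{10}$ cm$^{-2}$, and a turning point near $0.35$ T. At that field the right side of (6) is $(0.67+0.21)\times10^{10}=0.88\times10^{10}$ cm$^{-2}$. The measured minimum thus lies at the bound, which the model approaches when the minority spin is depleted. Those holes interact strongly, however, so the agreement may be partly accidental.

The percolation picture of QH plateaus goes back to refs. 9 and 10. Efros related it heuristically to the zero-field threshold [11], and percolation was later used to interpret zero-field transport data [12]. Meir's network reproduces the merging of the transitions and a dip in $p_c(B)$ [5,6], and a saturation of floating was seen numerically in a model with two Landau bands [13]. The rigorous results on QH localization and delocalization in refs. 14–17 require a field that is strong compared with the disorder. Our proofs need neither that condition nor dephasing, and they control both transitions in one Hamiltonian.

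The limit of large $d$ is essential. We claim no true metal at fixed $d$. Indeed, a recent preprint proves pure-point spectrum for the two-dimensional Anderson model with independent uniform site potentials [18]. At fixed $d$, the QH line may still float at fields below the range (3). We also do not treat interactions, spin-orbit coupling, critical exponents or the critical resistivity. Within the model, the common origin proposed in ref. 3 is identified: both transitions occur where the contour $V=0$ percolates.

## Methods

Distances are in the $\ell^1$ norm. Note that $\|H\|\le10$ and $|V(x)-V(y)|\le2|x-y|/d$. We write $\mathbb E_\zeta$ for the average over $\zeta$ at fixed $V$.

**Quoted results.** We use four known facts.

(a) Averaging over $\zeta_x$ and $\zeta_y$ alone gives $\mathbb E|G(x,y;z)|^{1/2}\le Cd^{1/2}$ for non-real $z$, whatever the rest of the self-adjoint operator [19].

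(b) Suppose that the potential is bounded and ergodic and that (2) holds at $E$. Then $E$ is almost surely not an eigenvalue. The Fermi projection $P$ has exponentially decaying $\mathbb E|P(x,y)|$, with constants controlled by those in (2). The Kubo conductance

$$\sigma_{xy}=2\pi i\sum_{x,y}(x\wedge y)\,\mathbb E\,[P(0,x)P(x,y)P(y,0)]$$

is an integer [7,8]. We orient the plane so that Landau levels count positively.

(c) The coarse vertices form a triangular lattice. For site percolation on it at density at most $\frac12-t$, two vertices at distance $n$ are connected with probability at most $Ce^{-ct^2n}$. This follows from the correlation-length exponent $4/3$ and uniform exponential decay beyond that length [20,21]. We also use the van den Berg–Kesten (BK) and Harris inequalities [22].

(d) For fixed $n$ and small $\phi>0$, the spectrum of $K$ below $(2n+2)\phi$ lies within $C_n\phi^2$ of the points $\phi,3\phi,\dots,(2n+1)\phi$. Each group holds $\phi/2\pi$ states per site, and $\sigma_{xy}=k$ in the gap above the $k$th group [17,23,24].

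**Proof of Theorem 1.** The hypothesis implies $\delta\ge d^{-2/3}$. All estimates below are uniform for energies near $E$ and for $\eta\neq0$.

*Step 1: a gapped reference operator.* Let $\tilde V$ be $V$ truncated to $[-2\delta,2\delta]$, and let $S$ be the set of sites with $|V|>2\delta$. For $0\le\tau\le1$ put

$$\tilde H=K+\tilde V+1_{S^c}\,\zeta/d,\qquad W=1_S\big[\tau(V-\tilde V)+\zeta/d\big].$$

Then $|W|\le2$, and $\tilde H+W=H$ at $\tau=1$. Since $\|\tilde H-K\|\le3\delta$, the energy $E$ is at distance more than $\delta$ from the spectrum of $\tilde H$.

We bound the resolvent $\tilde G$ of $\tilde H$ by the Combes–Thomas method [25]. For a unit vector $\psi$ and $z=E+i\eta$, set $t=\|(\tilde H-z)\psi\|\ge\delta$. Then $\langle\psi,K\psi\rangle\le t+|E|+3\delta$, and $\|(U_i-U_i^*)\psi\|\le2\langle\psi,K\psi\rangle^{1/2}$. Conjugation by $e^{\alpha x_i}$ with $|\alpha|\le1$ therefore changes $\tilde H\psi$ by at most

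$$C|\alpha|(t+|E|+3\delta)^{1/2}+C|\alpha|^2 .$$

This is at most $t/2$ when $|\alpha|\le c\delta(|E|+\delta)^{-1/2}$. Hence

$$|\tilde G(u,v)|\le\frac2\delta\,e^{-\theta|u-v|},\qquad\theta=c\delta\,(|E|+\delta)^{-1/2}.\tag{7}$$

*Step 2: expansion in puddles.* A *puddle* is the part of $S$ lying in one connected component of $\{|V|>\delta\}\subset\mathbb R^2$. The Lipschitz bound on $V$ shows that distinct puddles are at least $\delta d/2$ apart.

In each triangle the set $\{V>\delta\}$ is convex. If it meets a triangle or an edge, it contains one of its vertices. So if two sites lie in one component of this set, their coarse squares are joined by a path of vertices with $V_j>\delta$ inside that component. The same holds for $\{V<-\delta\}$. Each kind of vertex has density at most $\frac12-\frac\delta2$, so by (c) all puddles are almost surely finite.

For a finite family $\mathcal C$ of puddles, let $G_{\mathcal C}$ be the resolvent of $\tilde H$ plus the restriction of $W$ to those puddles. For $v\in Q\in\mathcal C$, the resolvent identity gives

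$$G_{\mathcal C}(u,y)=\tilde G(u,y)-\sum_{Q'\in\mathcal C}\sum_{v'\in Q'}\tilde G(u,v')W(v')G_{\mathcal C}(v',y),$$

$$G_{\mathcal C}(v,y)=G_{\mathcal C\setminus Q}(v,y)-\sum_{u\in Q}G_{\mathcal C}(v,u)W(u)G_{\mathcal C\setminus Q}(u,y).$$

The operator $G_{\mathcal C\setminus Q}$ does not depend on $\zeta$ in $Q$. The second identity and (a) thus yield

$$\mathbb E_\zeta|G_{\mathcal C}(v,y)|^{1/2}\le Cd^{1/2}\sum_{u\in Q}\mathbb E_\zeta|G_{\mathcal C\setminus Q}(u,y)|^{1/2}.$$

We alternate this bound with the first identity and (7). Each round removes one puddle. A removed puddle is replaced by gapped material rather than by a hole, so no edge states are created.

A *chain* is a sequence $(v_1,u_1,\dots,v_n,u_n)$, $n\ge0$, with $v_i,u_i\in Q_i$ for distinct puddles $Q_i$. Its $n+1$ *jumps* are $x\to v_1$, $u_i\to v_{i+1}$ and $u_n\to y$, or just $x\to y$ if $n=0$. Let $J$ be their total length, and let $J_*$ be the minimum of $J$ over chains.

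Each round has a prefactor at most $C(d/\delta)^{1/2}\le d$. As $\mathcal C$ exhausts the puddles, $G_{\mathcal C}$ converges strongly to the resolvent $G$ of $\tilde H+W$. Fatou's lemma gives

$$\mathbb E_\zeta|G(x,y)|^{1/2}\le\sum_{\rm chains}d^{\,n+1}e^{-\theta J/2}\le Z\,e^{-\theta J_*/4},\qquad Z=\sum_{\rm chains}d^{\,n+1}e^{-\theta J/4}.\tag{8}$$

*Step 3: counting chains.* Fix the origin of the coarse grid. The *outline* $o$ of a chain is the list of coarse squares $s_i\ni v_i$ and $s_i'\ni u_i$. Let $J(o)$ be the least $J$ among chains with this outline, and $\infty$ if there is none. Put $\ell=C\delta^{-2}$. We claim that if $\Lambda\ge1$ and $\beta\delta\ge C\log(2\Lambda/\delta)$, then

$$\mathbb E\sum_o\Lambda^ne^{-\beta J(o)/d}\le A'e^{-|x-y|/(2\ell d)},\tag{9}$$

with $A'$ independent of $x$ and $y$.

An outline occurs only if each $s_i$ is joined to $s_i'$ by a path of one sign, and these paths are disjoint. Sum over the signs, apply BK to paths of equal sign, and apply Harris's inequality to the two signs. By (c), the probability of the outline is at most $\prod_iCe^{-|s_i-s_i'|/\ell}$.

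A jump between squares displaced by $q\in\mathbb Z^2$ has length at least $d(|q|-2)$. A jump between two puddles also has length at least $\delta d/2$. Every jump therefore has length at least $\delta d(1+|q|)/8$, except that the first and last may fall short of this by $d$.

Multiply the left side of (9) by $e^{|x-y|/(2\ell d)}$, distribute this factor over all displacements by the triangle inequality, and sum freely over them. The terms with $n$ puddles contribute at most

$$Ce^{2\beta}(C\Lambda\ell^2)^n\Big(\sum_qe^{-\beta\delta(1+|q|)/8+|q|/(2\ell)}\Big)^{n+1}\le Ce^{2\beta}\big(C\Lambda\ell^2e^{-\beta\delta/8}\big)^n .$$

The last bracket is at most $\frac12$ under the stated condition, which proves (9).

*Step 4: localization.* At most $d^{4n}$ chains share an outline. Apply (9) with $\Lambda=d^5$ and $\beta=\theta d/4$, which is permitted when $C_0$ is large. It shows that $\mathbb EZ$ decays exponentially in $|x-y|$. By (8), the bound (2) holds uniformly in $\tau$.

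Now apply (9) with $\Lambda=1$ and $\beta=C\delta^{-2}$. Jensen's inequality gives $\mathbb EJ_*\ge|x-y|/(2\ell\beta)-A''$, with $A''$ independent of $x$ and $y$. By (8) and Jensen's inequality again,

$$\mathbb E\log|G(x,y)|\le2\log\mathbb EZ-\tfrac12\theta\,\mathbb EJ_* .$$

Hence $\gamma\ge\theta/(4\ell\beta)\ge c\delta^5$.

*Step 5: the Hall conductance.* The operator $\tilde H+W$ is norm continuous in $\tau$. For each $\tau_0$, the energy $E$ is almost surely not an eigenvalue, so $P_\tau\to P_{\tau_0}$ strongly as $\tau\to\tau_0$. Since $|P(x,y)|\le1$, the summand in (b) is bounded by

$$|x||y|\big(\mathbb E|P(0,x)|\;\mathbb E|P(y,0)|\big)^{1/2}.$$

This has a summable bound independent of $\tau$. Thus $\sigma_{xy}$ is continuous in $\tau$ and, being an integer, is constant.

At $\tau=0$ the potential has norm at most $3\delta$. It can be scaled to zero while $E$ stays in a spectral gap, and the same argument shows that $\sigma_{xy}$ does not change. ∎

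To obtain the statement following (3), take $-2\le E\le3\phi$ and $\delta=\frac15\operatorname{dist}(E,\operatorname{spec}K)$. Then $|E|\le3\phi+5\delta$. In the range (3), the hypothesis of Theorem 1 therefore holds whenever $\delta\ge C\phi^{1/4}(\log d/d)^{1/2}$, and (d) gives the statement. Energies below $-2$ lie below the spectrum of $H$.

**Proof of Theorem 2.** Constants may now depend on $\kappa$ and $a$. Fix $V$ and define

$$\mathcal L(x,y;z)=\mathbb E_\zeta\log|G(x,y;z)|,\qquad\operatorname{Im}z>0 .$$

By (a) and Jensen's inequality, $\mathcal L\le M:=\log d+C$.

*Step 1: amplitudes can be concatenated.* For an affine function $f(t)=f_0+f_1t$, write $\|f\|=|f_0|+|f_1|$. If $t$ is uniform on $[-1,1]$, then

$$\log\|f\|-1-\log3\le\mathbb E\log|f(t)|\le\log\|f\| .$$

Indeed, if $|f_0|\ge2|f_1|$ then $|f|\ge\|f\|/3$. Otherwise $|f_1|\ge\|f\|/3$, and $\mathbb E\log|t-t_0|\ge-1$ for every complex $t_0$.

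By the rank-one resolvent formula, $G(x,y)=f(\zeta_w)/g(\zeta_w)$ with $f$ and $g$ affine, for any site $w$. Differentiating in $\zeta_w$ gives

$$\frac1d\,|G(x,w)G(w,y)|=\frac{|f'g-fg'|}{|g|^2}\le\frac{\|f\|\,\|g\|}{|g|^2}.$$

Taking logarithms and averaging, we find

$$\mathcal L(x,y)\ge\mathcal L(x,w)+\mathcal L(w,y)-\log d-C .$$

Let $I=[E_0-1/R,E_0+1/R]$ and $0<\eta\le1/(2R)$. If the constant in $M$ is large enough, the non-negative quantity

$$D(x,y)=\frac R2\int_I\big[M-\mathcal L(x,y;E+i\eta)\big]\,dE$$

therefore obeys the triangle inequality $D(x,y)\le D(x,w)+D(w,y)$.

*Step 2: passing to complex energy.* The function $z\mapsto G(x,y;z+i\eta)$ is bounded and analytic in the upper half-plane. The logarithm of its modulus is thus at most the Poisson integral of its boundary values. Average this inequality over $\zeta$, and use $M-\mathcal L\ge0$ to discard the integral outside $I$. On $I$, the Poisson kernel is at least $R/8$ at height $1/R-\eta$, and at least $c$ at height $1000-\eta$. We obtain

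$$D(x,y)\le4\big[M-\mathcal L(x,y;E_0+i/R)\big],\qquad D(x,y)\le CR\big[M-\mathcal L(x,y;E_0+1000i)\big].\tag{10}$$

At $z=E_0+1000i$, the Neumann series gives $|G(x,x+\mathbf e;z)|\ge1/(2|z|^2)$ for every unit lattice vector $\mathbf e$. Hence, at every site,

$$D(x,x+\mathbf e)\le CR\log d .\tag{11}$$

*Step 3: long steps in the allowed region.* We claim that

$$D(x,x+2R\mathbf e)\le C\log d\qquad\text{if }V(x)\le\tfrac34E_0 .\tag{12}$$

Put $\epsilon=E_0-V(x)\in[\kappa/4,2]$. Let $G_0(u)$ be the kernel of $(K_0-\epsilon-i/R)^{-1}$, where $K_0$ is $K$ at zero field. Summing over the second coordinate gives the one-dimensional Green function:

$$\sum_{u_2}G_0(R,u_2)=\frac{ie^{ikR}}{2\sin k},\qquad2-2\cos k=\epsilon+\frac iR,\qquad0<\operatorname{Im}k\le\frac CR .$$

Its modulus is at least $c$. The Combes–Thomas bound $|G_0(u)|\le2Re^{-c|u|/R}$ makes the terms with $|u_2|>\rho:=CR\log R$ negligible. So there is a $u_2$ with

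$$|u_2|\le\rho,\qquad|G_0(R,u_2)|=|G_0(R,-u_2)|\ge c/\rho .$$

Choose the gauge centred at $x$, which does not affect $|G|$. Then

$$\big\|(H-K_0-V(x))\psi\big\|\le Cd^{-a}\big\|(1+|\cdot-x|)\psi\big\| .$$

For $|y'-x|\le2\rho$, the vector $\psi=G_0(\cdot-y')$ satisfies $\|(1+|\cdot-x|)\psi\|\le C\rho R$. The resolvent identity gives, for every $\zeta$ and $y$,

$$|G(y,y';E_0+i/R)-G_0(y-y')|\le Cd^{-a}\rho R^2=o(1/\rho),$$

because $d^{-a}\le R^{-5}$.

Both steps of the path $x\to x+(R,u_2)\to x+(2R,0)$ thus have $|G|\ge c/(2\rho)$. The first bound in (10) and the triangle inequality prove (12) for $\mathbf e=\mathbf e_1$. The other directions are identical.

*Step 4: crossing the sample.* Call a coarse vertex *open* if $V_j\le E_0/2$. This has probability at least $\frac12+\frac\kappa4$. Within distance $4R$ of an edge with two open ends, $V\le\frac34E_0$ for large $d$.

Such an edge can be traversed in at most $d/R$ steps of type (12), followed by at most $4R$ steps of type (11). Its cost in $D$ is at most $C(d/R)\log d$, since $R^3\le d$. By (11), any coarse edge costs at most $CdR\log d$.

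Tile a horizontal strip with blocks of side $n_0=\lceil C\log d\rceil$ coarse spacings. In each block, mark a vertex on an open vertical crossing if there is one, and mark a corner otherwise.

Consider two adjacent blocks. A rectangle lacks an open crossing only if closed vertices cross it in the other direction. By (c), with probability at least $1-1/d$, both blocks have open vertical crossings and their union has an open horizontal crossing. The two marked vertices are then joined by an open path of at most $Cn_0^2$ edges. In any case they are joined by some path of at most $Cn_0$ edges. Their expected $D$-distance is therefore at most

$$Cn_0^2(d/R)\log d+Cn_0R\log d\le Cn_0^2(d/R)\log d .$$

Each block has length $n_0d$. Summing along the strip, and using (11) at the two ends, gives

$$\mathbb ED(0,n\mathbf e_1)\le Cn(\log d)^2/R+A_d ,$$

with $A_d$ independent of $n$ and $\eta$. The integrand in $D$ is non-negative. Fatou's lemma, first as $\eta\downarrow0$ and then as $n\to\infty$, proves the theorem. ∎

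**Proof of Theorem 3.** At a given point of a triangle, $V$ is a convex combination of three independent uniform variables. Its density is symmetric, log-concave and at most $3/(2\lambda)$. The density of $F$ is a mixture of these, so it is symmetric, unimodal and bounded. Consequently $f(t)=F(-t)$ is convex, non-increasing and Lipschitz on $t\ge0$, with $f(0)=\frac12$.

The $k$th moment of the density of states is $\mathbb EH^k(0,0)$, a sum over closed walks of length $k$. Replacing $V$ by $V(0)$ and dropping $\zeta/d$ changes it by at most $C_k/d$, uniformly in $\phi$. The law of $V(0)$ tends to $F$. The integrated density of states therefore converges to

$$\bar N(E,\phi)=\int N_\phi(E-v)\,dF(v).$$

The limiting moments are continuous in $\phi$, the supports are uniformly bounded, and $\bar N$ is continuous in $E$. Hence $\bar N$ is jointly continuous, and the convergence is uniform in $E$ and in $\phi\in[0,\phi_1]$. Since $\bar N(E,0)$ is strictly increasing near $E=0$, the zero-field transition lies at the density $2\bar N(0,0)=p_0$.

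The majority spin becomes critical first, at an orbital energy $E_c$ with $|E_c-\phi|\le\Delta$. The minority spin is then filled up to $E_c-2r\phi$. As $d\to\infty$,

$$p_c=\bar N(E_c,\phi)+\bar N(E_c-2r\phi,\phi)+o(1).\tag{13}$$

When $\phi\to0$ both terms tend to $\bar N(0,0)$, which proves (i).

For (ii), letting $d\to\infty$ reduces $\Delta$ to $C\phi^2=o(\lambda)$. At fixed $\phi/\lambda$ only finitely many Landau levels contribute to (13). By (d), for $E=O(\lambda)$,

$$\bar N(E,\phi)=\frac{\phi}{2\pi}\sum_{n\ge0}F\big(E-(2n+1)\phi\big)+o(\lambda).$$

Inserting this in (13) gives the first formula in (4). The second follows from $N_0(E)=E/4\pi+O(E^2)$ for small $E>0$.

For (iii), put $w=\hbar\omega_c$, so that $eB/h=w/4\pi$ and $p_0=\frac1{2\pi}\int_0^\infty f$. The trapezoidal rule for a convex function gives, for $s\ge0$,

$$0\le w\sum_{n\ge0}f(s+nw)-\frac w2f(s)-\int_s^\infty f\le\frac{w^2}{8}\sup|f'| .\tag{14}$$

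Add the cases $s=0$ and $s=rw$, and use $f(t)=\frac12+O(t)$. The result is

$$4\pi p_c=2\int_0^\infty f+\frac{(1-r)w}{2}+O(w^2),$$

which is (5). Dropping the minority-spin sum and using the lower bound in (14) at $s=0$ gives (6).

If $r>1$, then (5) shows that $p_c<p_0$ at small $B$. If $r\le1$, monotonicity of $f$ and (14) give

$$4\pi p_c\ge w\Big[f(0)+2\sum_{n\ge1}f(nw)\Big]\ge2\int_0^\infty f=4\pi p_0$$

at every field. ∎

## Acknowledgments

The proof of Theorem 1 builds on the fractional-moment method [19] and on path counting from first-passage percolation [26]. The use of subharmonicity in the energy follows its use for one-dimensional Lyapunov exponents [27]. All experimental values are taken from ref. 3.
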